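\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exact regularity of invariant foliations]
{The exact regularity of invariant foliations near normally hyperbolic equilibria for quasilinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of the stable and unstable foliations near a normally hyperbolic manifold of equilibria of a quasilinear parabolic equation. For equations of class $C^{k,\alpha}$ the loss is one logarithm, and the Dini condition is the exact threshold for a foliation of class $C^k$. Conversely, for a curve of equilibria we characterize the holonomy maps that occur in each of the classes $C^k$ and $C^{k,\alpha}$.
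\end{abstract}
\maketitle

\section{Introduction}
When the equilibria of an evolution equation form a manifold, the stable foliation records which equilibrium a convergent solution selects. Its regularity measures how sensitively the limit depends on the initial value. For the general theory of invariant foliations we refer to \cite{Fe77,HPS77} in finite dimensions and to \cite{BLZ00} for semiflows.

We work in the setting of Pr\"uss, Simonett and Wilke \cite{PSW13}. Let $X_1\hookrightarrow X_0$ be a dense embedding of Banach spaces, $1<p<\infty$, and $X_\gamma=(X_0,X_1)_{1-1/p,p}$. We study
\begin{equation}\label{eq}
\dot u+A(u)u=F(u),\qquad u(0)=u_0,
\end{equation}
where, for an open set $V\subset X_\gamma$ and an integer $k\ge1$,
\begin{equation}\label{AF}
(A,F)\in C^k(V,\cB(X_1,X_0)\times X_0).
\end{equation}
Solutions belong to $H^1_p(J;X_0)\cap L_p(J;X_1)$ on compact intervals $J$. Let $\cE\subset V\cap X_1$ be the set of equilibria. We fix $u_*\in\cE$ such that $A(u_*)$ has {\bf maximal $L_p$-regularity}, and put $A_0=A(u_*)+[A'(u_*)\,\cdot\,]u_*-F'(u_*)$. We call $u_*$ {\bf normally hyperbolic} if
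\begin{itemize}
\item[(i)] $\cE$ is a $C^1$-submanifold of $X_1$ near $u_*$,
\item[(ii)] its tangent space at $u_*$ is $N(A_0)$,
\item[(iii)] $X_0=N(A_0)\oplus R(A_0)$, with closed summands,
\item[(iv)] $\sigma(A_0)\cap i\R\subset\{0\}$.
\end{itemize}
This includes the {\bf normally stable} case $\sigma(A_0)\cap\C_-=\emptyset$. The dimension of $\cE$ may be infinite.

For $\dim\cE<\infty$, solutions that stay near $u_*$ converge to an equilibrium \cite{PSZ09}; see \cite{MW26} for a recent variant. The main results of \cite{PSW13} provide maps $\lambda^s$ and $\lambda^u$ that parametrize the stable and unstable {\bf foliations}. These maps are shown to be continuous if $k=1$ and of class $C^{k-1}$ in general, with {\bf fibers} of class $C^k$.

We show that almost all of the missing derivative is recovered. For $\dim\cE<\infty$, the maps $\lambda^s,\lambda^u$ and their inverses have the following regularity (Theorems \ref{main} and \ref{moduli}).
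\begin{center}
\medskip
\begin{tabular}{l|l}
class of $(A,F)$ & regularity of the foliations\\ \hline
$C^1$ & H\"older with every exponent less than $1$\\
$C^k$, $k\ge2$ & $C^{k-1}$, last derivative with modulus $o(t\log\frac1t)$\\
$C^{k,\alpha}$, $0<\alpha\le1$ & $C^{k}$, last derivative with modulus $O(t^\alpha\log\frac1t)$
\end{tabular}
\medskip
\end{center}
This table cannot be improved, because it has a converse: \emph{every} homeomorphism of the line with the listed regularity, equal to the identity outside a compact set, is the holonomy of a planar system of the corresponding class (Theorem \ref{converse}). The last two rows have a converse in every finite dimension. For an arbitrary modulus of continuity $\omega$ of $D^k(A,F)$, and $\cE$ of any dimension, we find the optimal modulus of the foliations. They are of class $C^k$ for all such equations if and only if $\int_0^1\omega(s)\,ds/s<\infty$ (Theorems \ref{moduli} and \ref{sharp}).

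Weaker forms of the positive statements are known in related settings. Falconer \cite{Fa83} studied the differentiability of the limit map. H\"older and $C^1$ holonomies under rate conditions are obtained in \cite{PuSW97}, and in Banach spaces in \cite{DCh19}. Brown \cite{Br16} and Saghin \cite{Sa23} obtain $C^1$ holonomies for bunched $C^{1,\alpha}$ diffeomorphisms. The closest recent results are those of MacDonald \cite{Mac26}, who constructs $C^k$ foliations for $C^{k,1}$ maps with $C^{k,1}$ invariant bundles, and of S.~Chen \cite{SCh26}, who constructs $C^{1,\beta}$ foliations, $\beta<\alpha$, for semilinear $C^{1,\alpha}$ systems. On the negative side, Battelli and Palmer \cite{BP11} showed that the asymptotic phase of a periodic orbit can lose one order of smoothness in a parameter. Dini thresholds for a different problem, planar linearization at a hyperbolic fixed point, are found in \cite{TL26}. To our knowledge the optimal moduli, the Dini criterion and the converse are new, even for ordinary differential equations.

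The proofs use the time-one map. We write it in cross form, as in Chaperon's work \cite{Cha04}, so that one argument covers both foliations. Section 3 is a version of the classical graph transform and fiber contraction argument that needs no cut-off function. The fibers are constructed by a discrete form of the method of \cite{PSW13}. The converse rests on a decomposition along doubly exponential scales, a device familiar from limiting interpolation theory \cite{CK11}.

\section{Preliminaries and the cross form}
(a) For a map $f$ between subsets of Banach spaces and $0<t\le1/2$ we write
$$\osc(f,t)=\sup\{|f(a)-f(\tilde a)|:|a-\tilde a|\le t\}.$$
A {\bf modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies $\omega(ct)\le c\,\omega(t)$ for $c\ge1$, and $t\le C\omega(t)$ for $t\le1$. A $C^k$-map is of class $C^{k,\omega}$ if locally $\osc(D^kf,t)\le C\omega(t)$; for $\omega(t)=t^\alpha$ we write $C^{k,\alpha}$. Put
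\begin{equation*}
J_\omega(t)=1+\int_t^1\frac{\omega(s)}{s}\,ds,\qquad
\omega^\sharp(t)=\int_0^t\frac{\omega(s)}{s}\,ds+\omega(t)\log\frac1t .
\end{equation*}
We call $\omega$ {\bf Dini} if $\omega^\sharp$ is finite. For $C^j$-maps, $j\ge1$, the chain rule gives, on small balls,
\begin{equation}\label{calculus}
\begin{aligned}
\osc(D^j(f\circ g),t)&\le C\big(t+\osc(D^jf,t)+\osc(D^jg,t)\big),\\
\osc(D^j(f^{-1}),t)&\le C\big(t+\osc(D^jf,t)\big),
\end{aligned}
\end{equation}
the latter for local diffeomorphisms. Thus compositions, inverse functions and implicit functions preserve the class $C^{k,\omega}$. In this section, ``smooth'' means $C^k$ under \eqref{AF}, and $C^{k,\omega}$ if $(A,F)$ is of that class.

\medskip\noindent
(b) We use the following standard facts, see \cite{Pru03,KPW10}. Problem \eqref{eq} is locally uniquely solvable near $u_*$. The operator $A_0$, a lower order perturbation of $A(u_*)$, has maximal $L_p$-regularity on bounded intervals, and $-A_0$ generates an analytic semigroup.

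By (iii) and (iv), $\sigma(A_0)$ splits into spectral sets contained in $\{0\}$, $\C_+$ and $\C_-$. Let $P^c,P^s,P^u$ be the spectral projections, $X^l_j=P^lX_j$, and let $A_l$ be the part of $A_0$ in $X_0^l$. The spaces $X^c=N(A_0)$ and $X^u$ do not depend on $j\in\{0,\gamma,1\}$.

Since $A_s\oplus A_u$ is invertible, the solutions of $(I-P^c)(A(u)u-F(u))=0$ near $u_*$ in $X_1$ form a graph
$$u=u_*+\xi+\phi(\xi),\qquad \xi\in X^c,\quad \phi(\xi)\in X_1^s\oplus X^u,$$
with $\phi$ smooth, $\phi(0)=0$, $\phi'(0)=0$. This graph contains $\cE$ near $u_*$. By (i), (ii) and the inverse function theorem, $P^c(\cdot-u_*)$ maps neighborhoods of $u_*$ in $\cE$ onto neighborhoods of $0$ in $X^c$. Hence the graph coincides with $\cE$ near $u_*$.

Let $\EE_0=L_p((0,1);X_0)$ and $\EE_1=H^1_p((0,1);X_0)\cap L_p((0,1);X_1)$, so that $\EE_1\hookrightarrow C([0,1];X_\gamma)$. Substitution into $(A,F)$ is smooth on spaces of continuous functions on $[0,1]$. Therefore
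$$\EE_1\ni u\mapsto(\dot u+A(u)u-F(u),u(0))\in\EE_0\times X_\gamma$$
is smooth near the constant $u_*$. Its derivative there is an isomorphism, by maximal regularity. So the solution $u(\cdot\,;u_0)\in\EE_1$ depends smoothly on $u_0$ near $u_*$. The {\bf time-one map} $T(u_0)=u(1;u_0)$ is smooth in $X_\gamma$, $DT(u_*)=e^{-A_0}$, and
\begin{equation}\label{lip}
\sup_{0\le t\le1}|u(t;u_0)-u(t;\tilde u_0)|_\gamma\le C|u_0-\tilde u_0|_\gamma .
\end{equation}

\medskip\noindent
(c) Fix $l\in\{s,u\}$, let $l'$ be the other index, and write $\R_s=[0,\infty)$, $\R_u=(-\infty,0]$. We introduce coordinates by
$$u=u_*+x+\phi(x)+y+b,\qquad x\in X^c,\quad y\in X^l_\gamma,\quad b\in Z:=X^{l'}_\gamma .$$
Let $a=(x,y)\in W:=X^c\times X_\gamma^l$, with $|a|=|x|+|y|$ and $|(a,b)|=|a|+|b|$. The equilibria are given by $y=b=0$, and
$$P^l(u-u_*)=y+\psi(x),\qquad\psi:=P^l\phi .$$

For a solution on $\R_l$ let $(a_n,b_n)$ be the coordinates of $u(n)$ if $l=s$, and of $u(-n)$ if $l=u$. If $l=s$, we solve the second component of $(a_{n+1},b_{n+1})=T(a_n,b_n)$ for $b_n$. If $l=u$, we solve the first component of $(a_n,b_n)=T(a_{n+1},b_{n+1})$ for $a_{n+1}$. Both are possible near $0$, since $e^{-A_0}$ is invertible on $X^c\oplus X^u$. In either case the relation becomes equivalent to the {\bf cross form}
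\begin{equation}\label{cross}
a_{n+1}=Ma_n+R(a_n,b_{n+1}),\qquad b_n=Nb_{n+1}+Q(a_n,b_{n+1}).
\end{equation}
Here $M(x,y)=(x,Sy)$, with $(S,N)=(e^{-A_s},e^{A_u})$ for $l=s$ and $(S,N)=(e^{A_u},e^{-A_s})$ for $l=u$. The maps $R,Q$ are smooth, vanish where $y=b=0$, and have derivative zero at the origin.

After a change to equivalent norms, $\|S\|,\|N\|\le\theta_0$ for some $\theta_0\in(0,1)$. Choose $\eps\in(0,1/4]$ so small that $\theta:=\theta_0+2\eps$ satisfies
\begin{equation}\label{small}
\theta(1+2\eps)^{k+1}+2\eps<1,\qquad \theta e^{4\eps}<1 .
\end{equation}
Then choose $\rho\in(0,1]$ so small that, for $|a|,|b|<\rho$, the above equivalence holds,
$$\|DR\|,\|DQ\|\le\eps,\qquad\|D\psi\|\le1/2,$$
and the derivatives of $R,Q,\phi$ up to order $k$ are bounded, with a uniform $\omega$-estimate in the $C^{k,\omega}$ case.

\section{The stable and unstable manifolds}
The ball $\Omega=B_W(0,\rho)$ is adapted to the dynamics: in each step the decrease of $|y|$ outweighs the change of $x$. This makes a cut-off unnecessary.

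\begin{proposition}\label{reduction}
There are $C^k$-maps $f=M+G:\Omega\to\Omega$ and $h:\Omega\to B_Z(0,\rho)$, with bounded derivatives, such that
\begin{itemize}
\item[(i)] a sequence with $|a_n|,|b_n|<\rho$ solves \eqref{cross} for all $n\ge0$ if and only if $a_{n+1}=f(a_n)$ and $b_n=h(a_n)$ for all $n\ge0$;
\item[(ii)] $G$ and $h$ vanish for $y=0$, $DG(0)=0$, $Dh(0)=0$, $\|DG\|\le2\eps$ and $\|Dh\|\le1$;
\item[(iii)] if $(A,F)\in C^{k,\omega}$, then $\osc(D^kG,t)+\osc(D^kh,t)\le C\omega(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cQ$ be the set of $1$-Lipschitz maps $q:\Omega\to Z$ with $q(x,0)=0$. It is complete in the supremum norm. For $q\in\cQ$ put
$$f_q(a)=Ma+R(a,q(a)),\quad h_q(a)=Nq(a)+Q(a,q(a)),\quad \Gamma q=h_q\circ f_q .$$
As $|q(a)|\le|y|$, we have $|f_q(a)|\le|x|+\theta|y|\le|a|$. The maps $f_q$ and $h_q$ have Lipschitz constants at most $1+2\eps$ and $\theta$, so $\Gamma\cQ\subset\cQ$. Moreover,
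$$\|\Gamma q-\Gamma\tilde q\|_\infty\le\|h_q-h_{\tilde q}\|_\infty+\|f_q-f_{\tilde q}\|_\infty\le\theta\|q-\tilde q\|_\infty .$$
Let $q$ be the fixed point, $f=f_q$ and $h=h_q$.

The identity $q=h\circ f$ gives the ``if'' part of (i). Conversely, for a solution of \eqref{cross} let $d_n=|b_{n+1}-q(a_n)|$. Then $|a_{n+1}-f(a_n)|\le\eps d_n$ and $|b_n-h(a_n)|\le(\theta_0+\eps)d_n$. Hence
$$d_n\le|b_{n+1}-h(a_{n+1})|+|h(a_{n+1})-h(f(a_n))|\le(\theta_0+\eps)d_{n+1}+\eps d_n .$$
Thus $\sup_n d_n=0$, which proves (i).

For the regularity, let $v\in\cQ$ be of class $C^k$ and $a'=f_v(a)$. We have $D(\Gamma v)(a)=Dh_v(a')Df_v(a)$. For $2\le j\le k$, the terms of $D^j(\Gamma v)(a)$ that contain $D^jv$ are
$$\big(N+\partial_bQ(a',v(a'))\big)D^jv(a')[Df_v(a),\dots,Df_v(a)]+Dh_v(a')\,\partial_bR(a,v(a))D^jv(a).$$
So for $1\le j\le k$ we can write
\begin{equation}\label{jet}
D^j(\Gamma v)(a)=\cP_j\big(z_j(v,a);D^jv(a),D^jv(a')\big).
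\end{equation}
Here $\cP_j$ is a polynomial. The list $z_j(v,a)$ consists of the derivatives of $R,Q$ of order at most $j$ at $(a,v(a))$ and $(a',v(a'))$, and those of $v$ of order less than $j$ at $a$ and $a'$. In its last two arguments, $\cP_j$ is Lipschitz for the maximum norm with constant
$$\kappa=\theta(1+2\eps)^k+\eps ;$$
for $j=1$ these arguments are restricted to the unit ball. By \eqref{small}, $\kappa(1+2\eps)<1$.

Let $q_n=\Gamma^n0$. By induction on $j$, \eqref{jet} gives $\sup_n\|D^jq_n\|_\infty<\infty$. Define
$$\delta_j(a)=\limsup_{n,m\to\infty,\ a_1,a_2\to a}\|D^jq_n(a_1)-D^jq_m(a_2)\| .$$
Then $\delta_0=0$. If $\delta_i=0$ for all $i<j$, then $z_j(q_n,a_1)$ converges and $f_{q_n}(a_1)\to f(a)$ as $n\to\infty$, $a_1\to a$. Thus \eqref{jet} yields
$$\delta_j(a)\le\kappa\max\{\delta_j(a),\delta_j(f(a))\}.$$
Since $\delta_j$ is bounded, $\delta_j=0$. Hence $D^jq_n$ converges pointwise and boundedly to a continuous map for each $j\le k$. Integration along segments gives $q\in C^k$. At the origin, $Dq(0)=NDq(0)M$, so $Dq(0)=0$, and (ii) follows.

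Finally, let $[w]_\omega=\sup_{a\ne\tilde a}\|w(a)-w(\tilde a)\|/\omega(|a-\tilde a|)$. In the $C^{k,\omega}$ case, $[z_k(q_n,\cdot)]_\omega$ is bounded in $n$. By \eqref{jet},
$$[D^kq_{n+1}]_\omega\le\kappa(1+2\eps)[D^kq_n]_\omega+C .$$
Therefore $[D^kq]_\omega<\infty$, which implies (iii).
\end{proof}

\section{The stable and unstable foliations}
The origin of the logarithm is visible in the system $\dot x_1=0$, $\dot x_2=g(x_1,y)$, $\dot y=-y$, where $g(x_1,0)=0$. The limit of $x_2$ is
$$x_2(0)+\int_0^{y(0)}g(x_1,s)\,\frac{ds}s .$$
If $g\in C^{k,\omega}$, an increment $t$ in $x_1$ changes $\partial_{x_1}^kg(x_1,s)$ by at most $C\omega(\min\{s,t\})$. The integral of $\omega(\min\{s,t\})/s$ over $(0,1)$ is $\omega^\sharp(t)$. We show that the general problem behaves no worse.

\begin{theorem}\label{main}
Assume \eqref{AF}. Let $u_*$ be normally hyperbolic, let $A(u_*)$ have maximal $L_p$-regularity, and let $l\in\{s,u\}$. There are $r>0$, a $C^k$-submanifold $\cM^l$ of $X_\gamma$ with tangent space $X^c\oplus X^l_\gamma$ at $u_*$, and a homeomorphism
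$$\lambda^l:B_{X^l_\gamma}(0,r)\times B_{X^c}(0,r)\to\cM^l,\qquad P^l(\lambda^l(\zeta,\xi)-u_*)=\zeta,$$
with $\lambda^l(0,0)=u_*$ and the following properties.
\begin{itemize}
\item[(i)] There is a solution on $\R_l$ with $u(0)=\lambda^l(\zeta,\xi)$ that converges exponentially in $X_\gamma$ to $u_*+\xi+\phi(\xi)$ as $|t|\to\infty$. It stays arbitrarily close to $u_*$ if $(\zeta,\xi)$ is small enough.
\item[(ii)] Every solution on $\R_l$ that stays sufficiently close to $u_*$ lies in a single fiber $\cM^l_\xi=\lambda^l(B_{X^l_\gamma}(0,r),\xi)$.
\item[(iii)] Each map $\lambda^l(\cdot,\xi)$ is of class $C^k$.
\end{itemize}
Let $\Theta$ denote either $\lambda^l$ or its inverse, the latter read in the chart $(P^c+P^l)(\cdot-u_*)$ of $\cM^l$. If $\dim\cE<\infty$, then
\begin{itemize}
\item[(iv)] for $k=1$, $\Theta$ is H\"older continuous with every exponent $\alpha<1$;
\item[(v)] for $k\ge2$, $\Theta\in C^{k-1}$ and $\osc(D^{k-1}\Theta,t)=o(t\log\frac1t)$.
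\end{itemize}
If $\dim\cE=\infty$, then {\rm(iv)} holds with $r$ depending on $\alpha$, and {\rm(v)} holds with $O$ in place of $o$.
\end{theorem}

By (i) and (ii), the maps $\lambda^l$ agree near $0$ with those of \cite{PSW13} when $\dim\cE<\infty$. The second component of $(\lambda^l)^{-1}$ is the {\bf asymptotic phase}. In the normally stable case it is defined on a full neighborhood of $u_*$.

\begin{theorem}\label{moduli}
In Theorem \ref{main}, let $(A,F)\in C^{k,\omega}$ and let $\dim\cE$ be arbitrary. Then $\cM^l$ is of class $C^{k,\omega}$, and for small $r$ we have:
\begin{itemize}
\item[(i)] if $k=1$, then $\osc(\Theta,t)\le Ct\exp(CJ_\omega(t))$;
\item[(ii)] if $k\ge2$, then $\osc(D^{k-1}\Theta,t)\le CtJ_\omega(t)$;
\item[(iii)] if $\omega$ is Dini, then $\Theta\in C^k$ and $\osc(D^k\Theta,t)\le C\omega^\sharp(t)$.
\end{itemize}
In particular, $(A,F)\in C^{k,\alpha}$ implies $\osc(D^k\Theta,t)\le Ct^\alpha\log\frac1t$.
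\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{moduli}]
(a) \emph{The limit map.} The map $f$ of Proposition \ref{reduction} leaves every smaller ball centered at $0$ invariant. After halving $\rho$ we may thus assume that $G$ is $C^k$ near $\overline\Omega$. For $a\in\Omega$ write $a_n=f^n(a)=(x_n,y_n)$. Since $|G(a)|\le2\eps|y|$, we have $|y_n|\le\theta^n$ and $|x_{n+1}-x_n|\le2\eps\theta^n$. Hence $\pi(a)=\lim x_n$ exists, and
\begin{equation}\label{rate}
|a_n-(\pi(a),0)|\le C\theta^n .
\end{equation}
We shall obtain $\lambda^l$ by inverting
$$\Xi(a)=(y+\psi(x),\pi(a)).$$

For $1\le j\le k$ put
$$\eta_j(t)=\sup\{\|\partial_x^jG(x,y)\|:(x,y)\in\Omega,\ |y|\le t\}.$$
These functions are bounded and nondecreasing, and $\eta_1\le2\eps$. Since $\partial_x^jG(x,0)=0$, we have $\eta_j(t)\le Ct$ for $j<k$, and $\eta_k\le C\omega$ in the $C^{k,\omega}$ case. If $\dim\cE<\infty$, compactness of $\overline\Omega\cap\{y=0\}$ gives $\eta_k(0+)=0$. Let
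$$J(t)=1+\int_t^1\eta_k(s)\,\frac{ds}s .$$
Then $J(t)=O(\log\frac1t)$ always, $J(t)=o(\log\frac1t)$ if $\dim\cE<\infty$, and $J\le CJ_\omega$ in the $C^{k,\omega}$ case. The substitution $s\mapsto s^K$ shows that $J(t^K)\le KJ(t)$ for $K\ge1$. Comparing the sum with the integral, we obtain
\begin{equation}\label{sum}
\sum_{i<n}\eta_k(\theta^i)\le CJ(t)\quad\text{whenever }n=O(\log\tfrac1t).
\end{equation}
We also set $e_n=\eta_1(\theta^n)$ and $E_n=\sum_{i<n}e_i$, and fix $\nu\in(\theta,1)$.

\medskip\noindent
(b) \emph{Distortion.} For two orbits let $d_n=|x_n-\tilde x_n|$ and $d_n'=|y_n-\tilde y_n|$. The segment from $a_n$ to $\tilde a_n$ lies in $\Omega\cap\{|y|\le\theta^n\}$, so $|G(a_n)-G(\tilde a_n)|\le e_nd_n+2\eps d_n'$. As $\theta\le1-2\eps\le1-e_n$, this yields
\begin{align*}
d_{n+1}+d'_{n+1}&\le(1+e_n)(d_n+d'_n),\\
d_{n+1}-d'_{n+1}&\ge(1-e_n)d_n-\theta d_n'\ge(1-e_n)(d_n-d_n').
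\end{align*}
Using $1-e_n\ge e^{-2e_n}$ and \eqref{rate}, we get for all $n$
\begin{align*}
|\pi(a)-\pi(\tilde a)|&\le e^{E_n}|a-\tilde a|+C\theta^n,\\
|x-\tilde x|&\le|y-\tilde y|+e^{2E_n}\big(|\pi(a)-\pi(\tilde a)|+C\theta^n\big).
\end{align*}
Together with $\|D\psi\|\le1/2$ this gives
\begin{equation}\label{twosided}
\begin{aligned}
|\Xi(a)-\Xi(\tilde a)|&\le Ce^{2E_n}\big(|a-\tilde a|+\theta^n\big),\\
|a-\tilde a|&\le Ce^{2E_n}\big(|\Xi(a)-\Xi(\tilde a)|+\theta^n\big).
\end{aligned}
\end{equation}
Now $e^{2E_n}\theta^n\le(\theta e^{4\eps})^n\to0$. Hence $\Xi$ is a homeomorphism onto its image.

Take the least $n$ with $\theta^n\le t$ in \eqref{twosided}. For $k=1$, \eqref{sum} yields
\begin{equation}\label{est1}
\osc(\Xi^{\pm1},t)\le Ct\exp(CJ(t)).
\end{equation}
The bound $E_n\le2\eps n$ also shows that $\Xi^{\pm1}$ are H\"older continuous with exponent $1-4\eps/\log(1/\theta)$, which tends to $1$ as $\eps\to0$.

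\medskip\noindent
(c) \emph{The fibers.} Let $\ell_\nu$ be the space of sequences $w_n=(w_n^c,w_n^l)\in W$ with finite norm $\sup\nu^{-n}|w_n|$, and write $G=(G^c,G^l)$. For small $(\zeta,\xi)$ consider the equations
\begin{align*}
&w_n^c+\sum_{i\ge n}G^c((\xi,0)+w_i)=0,\\
&w^l_n-S^n\big(\zeta-\psi(\xi+w_0^c)\big)-\sum_{i<n}S^{n-1-i}G^l((\xi,0)+w_i)=0 .
\end{align*}
Since $G(\xi,0)=0$, the left side takes values in $\ell_\nu$. For each $w$ the set $\{(\xi,0)+sw_n:0\le s\le1,\ n\ge0\}$ is relatively compact, so the continuity of the derivatives of $G$ at its points is uniform. It follows that the left side is $C^k$ in $(w,\zeta)$, and that it and its $w$-derivative are continuous in $(w,\zeta,\xi)$. At the origin it vanishes and its $w$-derivative is the identity.

The implicit function theorem \cite[Section 15]{D85} gives a solution for $|\zeta|,|\xi|<r$ that is $C^k$ in $\zeta$. The sequence $a_n=(\xi,0)+w_n$ is an orbit of $f$ with $\Xi(a_0)=(\zeta,\xi)$. Thus $\Xi^{-1}$ is defined for $|\zeta|,|\xi|<r$ and is $C^k$ in $\zeta$.

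Let $\lambda^l(\zeta,\xi)$ be the point with coordinates $(a,h(a))$, where $a=\Xi^{-1}(\zeta,\xi)$. Its image $\cM^l$ is an open part of the graph of $h$. It therefore has the asserted smoothness and tangent space, and Theorem \ref{main}(iii) holds.

The points $(a_n,h(a_n))$ solve \eqref{cross}. Joining them by solutions on unit intervals gives a solution on $\R_l$, and (i) follows from \eqref{rate}, \eqref{lip} and $|a_n|\le|a|$. If a solution on $\R_l$ stays close to $u_*$, Proposition \ref{reduction}(i) applies to all its translates. So it lies in $\cM^l$ and converges. All translates have the same limit, which proves (ii).

\medskip\noindent
(d) \emph{Higher derivatives.} Assume that $k\ge2$ or that we are in the Dini case. Then $\sum e_n<\infty$. Let $1\le j\le k$, and suppose that uniformly on $\Omega$
\begin{equation}\label{induction}
\|D^ix_n\|\le C,\qquad\|D^iy_n\|\le C\nu^n\qquad(1\le i<j,\ n\ge0).
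\end{equation}
By the chain rule,
\begin{equation}\label{chain}
D^ja_{n+1}=Df(a_n)D^ja_n+r_n .
\end{equation}
Here $r_n$ is a finite sum of terms $D^iG(a_n)[D^{j_1}a_n,\dots,D^{j_i}a_n]$ with $2\le i\le j$ and $j_1,\dots,j_i<j$. Split each argument into its $x$- and $y$-components. A term with a $y$-component is $O(\nu^n)$ by \eqref{induction}. The term with only $x$-components is $O(\eta_i(\theta^n))$. Hence
$$\|r_n\|\le C(\nu^n+\eta_j(\theta^n)).$$
Evaluate $D^ja_n$ on fixed unit vectors and call the result $(p_n,s_n)$. Then \eqref{chain} gives
\begin{equation}\label{key}
|p_{n+1}-p_n|+|s_{n+1}|\le\theta|s_n|+e_n|p_n|+\|r_n\| .
\end{equation}
Since $\prod(1+e_n)<\infty$, we deduce
\begin{equation}\label{growth}
|p_n|+|s_n|\le C\Big(1+\sum_{i<n}\|r_i\|\Big).
\end{equation}

If $j<k$, then $e_n+\|r_n\|\le C\nu^n$. So $p_n$ is bounded, and \eqref{key} with $\theta<\nu$ yields $|s_n|+|p_{n+1}-p_n|\le C\nu^n$. By induction, \eqref{induction} holds for $j=k$. For $k\ge2$ we conclude that $\pi\in C^{k-1}$ and $\|D^{k-1}\pi-D^{k-1}x_n\|\le C\nu^n$.

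Now take $j=k$, and let $n=n(t)$ be the least integer with $\nu^{n-1}\le t$. By \eqref{growth} and \eqref{sum}, $\|D^ka_n\|\le CJ(t)$. Thus, for $k\ge2$,
\begin{equation}\label{est2}
\osc(D^{k-1}\pi,t)\le t\,\|D^kx_n\|_\infty+C\nu^n\le CtJ(t).
\end{equation}

\medskip\noindent
(e) \emph{The Dini case.} Here, for $j=k\ge1$, we have $e_n+\|r_n\|\le C\omega(\nu^n)$, and this sequence is summable. So $D^ka_n$ is bounded, by \eqref{growth}. Concavity gives $\omega(\nu^i)\le\nu^{i-n}\omega(\nu^n)$ for $i\le n$. Hence \eqref{key} implies
$$|s_n|\le\theta^n+C\sum_{i<n}\theta^{n-1-i}\omega(\nu^i)\le C\omega(\nu^n),\qquad|p_{n+1}-p_n|\le C\omega(\nu^n).$$
It follows that $\pi\in C^k$ and
$$\|D^k\pi-D^kx_n\|\le C\int_0^{\nu^{n-1}}\omega(s)\,\frac{ds}s .$$

All derivatives of $a_n$ up to order $k$ are now bounded uniformly in $n$. Therefore $Df(a_n)$ and $r_n$, as functions of $a$, have oscillation at most $C\omega(t)$. Since $\|Df(a_n)\|\le1+e_n$, \eqref{chain} gives
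$$\osc(D^ka_{n+1},t)\le(1+e_n)\osc(D^ka_n,t)+C\omega(t),$$
and so $\osc(D^ka_n,t)\le Cn\,\omega(t)$. Choosing $n=n(t)$ we arrive at
\begin{equation}\label{est3}
\osc(D^k\pi,t)\le C\omega^\sharp(t).
\end{equation}

\medskip\noindent
(f) \emph{Conclusion.} Each $\Theta$ is the composition of $\Xi$ or $\Xi^{-1}$ with a Lipschitz map of the same class as $(A,F)$. So (b) proves Theorem \ref{main}(iv) and Theorem \ref{moduli}(i). In the cases treated in (d) and (e), $\Xi$ is $C^1$, and $Df(0)=M$ gives $D\Xi(0)(x,y)=(y,x)$. Hence $\Xi$ is a diffeomorphism near $0$. After decreasing $r$, \eqref{calculus} carries \eqref{est2} and \eqref{est3} over to $\Theta$. The properties of $J$ listed in (a) give the remaining assertions.
\end{proof}

\section{The holonomy maps}
For the converse we consider the systems
\begin{equation}\label{model}
\dot x=g(x,y),\qquad\dot y=-y,\qquad(x,y)\in\R^m\times\R,
\end{equation}
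where $g$ has compact support and $g(x,0)=0$. They are of the form \eqref{eq}, and all points of $\cE=\R^m\times\{0\}$ are normally stable. The {\bf holonomy} $H_g(x)$ is the limit of $x(t)$ for the solution starting at $(x,1)$. It describes how the stable fibers carry the transversal $\{y=1\}$ to $\cE$.

\begin{theorem}\label{converse}
Let $H$ be a homeomorphism of $\R^m$ that equals the identity outside a compact set. If $m\ge2$, assume also that $H\in C^1$ and $\sup\|DH-I\|<1$.
\begin{itemize}
\item[(i)] Let $m=1$. Then $H=H_g$ for some $g\in C^1$ if and only if $H$ and $H^{-1}$ are H\"older continuous with every exponent less than $1$.
\item[(ii)] Let $k\ge2$. Then $H=H_g$ for some $g\in C^k$ if and only if $H$ is a $C^{k-1}$-diffeomorphism with $\osc(D^{k-1}H,t)=o(t\log\frac1t)$.
\item[(iii)] Let $k\ge1$ and $0<\alpha\le1$. Then $H=H_g$ for some $g\in C^{k,\alpha}$ if and only if $H$ is a $C^k$-diffeomorphism with $\osc(D^kH,t)=O(t^\alpha\log\frac1t)$.
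\end{itemize}
\end{theorem}

The extra assumption for $m\ge2$ is natural: in cases (ii) and (iii), the holonomy from a transversal $\{y=y_0\}$ is $C^1$-close to the identity when $y_0$ is small.

\begin{proof}
(a) \emph{Necessity.} Fix $\bar x$ and take $u_*=(H_g(\bar x),0)$. The flow maps $\{y=1\}$ onto $\{y=e^{-t}\}$ by a diffeomorphism of the same class as $g$. For large $t$ it carries $(\bar x,1)$ close to $u_*$. The projection $P^s(u-u_*)=(-\partial_yg(u_*)y,y)$ depends only on $y$. So, locally and up to this diffeomorphism, $H_g$ is a restriction of the asymptotic phase, and $H_g^{-1}$ is $\lambda^s(\zeta,\cdot)$ for a fixed $\zeta$. Theorems \ref{main} and \ref{moduli} and compactness give the stated conditions.

\medskip\noindent
(b) \emph{The construction.} Let $s_j=\exp(-2^j)$ and $\delta_j=s_{j+1}^K$ for $j\ge0$, where $K$ is large, depending on $k$ and $\alpha$. Let $\beta$ be an even mollifier, positive exactly on the open unit ball. Put
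$$H_0={\rm id},\qquad H_j=H*\beta_{\delta_j}\quad(j\ge1),\qquad\Delta_j=H_{j+1}-H_j .$$
Every convex combination of $H_j$ and $H_{j+1}$ is a smooth diffeomorphism, equal to the identity outside a fixed compact set. In cases (ii) and (iii), the first derivatives of their inverses are uniformly bounded.

Let $\tau_j:[s_{j+1},s_j]\to[0,1]$ be smooth, equal to $0$ near $s_j$ and to $1$ near $s_{j+1}$. On the strip $\Sigma_j=\R^m\times[s_{j+1},s_j]$ define
\begin{gather*}
\Lambda(x,y)=\big(H_j(x)+\tau_j(y)\Delta_j(x),\,y\big),\qquad v(x,y)=-y\tau_j'(y)\Delta_j(x),\\
g=v\circ\Lambda^{-1}.
\end{gather*}
Set $g=0$ outside the strips, and $\Lambda={\rm id}$ for $y\ge s_0$. Then $g$ is smooth for $y\ne0$ and vanishes near the edges of each strip. The curve $\Lambda(x,e^{-t})$ solves \eqref{model} and converges to $(H(x),0)$. Finally, $g\in C^k$ provided that $\|g\|_{C^k(\Sigma_j)}\to0$.

Fix a smooth $\tau:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. In cases (ii) and (iii) we take $\tau_j(y)=\tau(2^{-j}\log\frac1y-1)$. Then
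$$|y\tau_j'|\le C2^{-j},\qquad|\tau_j^{(i)}|\le C_is_{j+1}^{-i}.$$
The factor $2^{-j}$ will absorb $\log(1/\delta_j)=2K\,2^j$.

\medskip\noindent
(c) \emph{Case} (ii). The usual mollifier estimates give
$$\|\Delta_j\|_{C^{k-1}}\le C\delta_j^{1/2},\qquad\|D^kH_j\|\le C\delta_j^{-1}\osc(D^{k-1}H,\delta_j)=o(2^j).$$
For large $K$, all partial derivatives of $v$ and of $\tau_j\Delta_j$ of order at most $k$, other than $D_x^k$, are thus $O(s_{j+1})$ on $\Sigma_j$. Moreover, $D_x^kv=o(1)$ and $D_x^k\Lambda=o(2^j)$. Hence the derivatives of $\Lambda^{-1}$ of orders $1,\dots,k-1$ are bounded, and $D^k\Lambda^{-1}=O(2^j)$. Since $k\ge2$, we have $\|Dv\|=O(s_{j+1})$, and the chain rule gives
$$\|g\|_{C^k(\Sigma_j)}\le C\|v\|_{C^k(\Sigma_j)}+C2^j\|Dv\|\to0 .$$

\medskip\noindent
(d) \emph{Case} (iii). Now $\|\Delta_j\|_{C^k}\le C\delta_j^{\alpha/2}$. The H\"older seminorm satisfies $[D^kH_j]_\alpha\le C2^j$. Indeed, at distances $t\ge\delta_j$ this follows from the hypothesis on $H$, and at smaller distances from $\|D^{k+1}H_j\|\le C2^j\delta_j^{\alpha-1}$.

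For large $K$, all partial derivatives of $v$ and of $\tau_j\Delta_j$ of order at most $k+1$, other than $D_x^{k+1}$, are $O(s_{j+1})$. Therefore, on $\Sigma_j$,
$$\|v\|_{C^k}=O(s_{j+1}),\qquad[D^kv]_\alpha\le C,\qquad[D^k\Lambda^{\pm1}]_\alpha\le C2^j,$$
and the derivatives of $\Lambda^{\pm1}$ of orders $1,\dots,k$ are bounded. Thus $\|g\|_{C^k(\Sigma_j)}\to0$ and $[D^kg]_\alpha\le C+C2^j\|Dv\|\le C$ on each strip. As $D^kg$ vanishes on the edges and outside the strips, $g\in C^{k,\alpha}$.

\medskip\noindent
(e) \emph{Case} (i). Here $H$ is increasing and $\|\Delta_j\|_\infty\le C\delta_j^{1/2}$. The formula $H_j'(x)=\int\beta_{\delta_j}(x-s)\,dH(s)$ gives
$$c\,\frac{H(x+\delta_j/2)-H(x-\delta_j/2)}{\delta_j}\le H_j'(x)\le C\,\frac{H(x+\delta_j)-H(x-\delta_j)}{\delta_j}.$$
The hypothesis therefore implies $\sup|\log H_j'|=o(2^j)$. Choose $N_j\ge1$ with $\log N_j=o(2^j)$ and $N_j^{-1}\le H_{j+1}'/H_j'\le N_j$. Distinguishing the two signs of $\Delta_j'$, we find
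$$\frac{|\Delta_j'|}{H_j'+s\Delta_j'}\le w_j(s):=\frac1{s+1/N_j}+\frac1{1-s+1/N_j},\qquad0\le s\le1 .$$
Note that $w_j\ge1$, $|w_j'|\le w_j^2$, and $L_j:=\int_0^1w_j=2\log(1+N_j)=o(2^j)$. This time we define $\tau_j$ by
$$\int_0^{\tau_j(y)}w_j(s)\,ds=L_j\,\tau\big(2^{-j}\log\tfrac1y-1\big).$$
Let a dot denote $-y\,d/dy$. Differentiating once gives $w_j(\tau_j)\dot\tau_j=o(1)$. Differentiating again gives $|\ddot\tau_j|\le o(1)+w_j(\tau_j)\dot\tau_j^2=o(1)$. From $g\circ\Lambda=\dot\tau_j\Delta_j$ we now obtain
\begin{gather*}
(\partial_xg)\circ\Lambda=\frac{\dot\tau_j\Delta_j'}{H_j'+\tau_j\Delta_j'}=o(1),\\
-y\,(\partial_yg)\circ\Lambda=\ddot\tau_j\Delta_j-\big((\partial_xg)\circ\Lambda\big)\dot\tau_j\Delta_j=O(\delta_j^{1/2}).
\end{gather*}
For $K\ge4$ this shows that $\|g\|_{C^1(\Sigma_j)}\to0$.
\end{proof}

In particular, the foliations of a $C^1$ equation need not be absolutely continuous.

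\begin{corollary}
There is a planar $C^1$ system with a normally stable line of equilibria, and a Lebesgue null subset of this line that contains the limit of almost every initial value in some nonempty open set.
\end{corollary}

\begin{proof}
Consider a random number in $[0,1]$ with independent binary digits, the $n$-th being $1$ with probability $\frac12+\frac1{4\sqrt n}$. Let $H$ be its distribution function, extended by the identity. Dyadic intervals of length $2^{-n}$ have mass $2^{-n}e^{O(\sqrt n)}$, so Theorem \ref{converse}(i) applies. The law is singular by Kakutani's theorem \cite{Ka48}, because the squared deviations of the probabilities from $\frac12$ are not summable. Hence $H$ maps a subset of full measure in $(0,1)$ to a null set. Take the open set $\Lambda((0,1)\times(0,1))$.
\end{proof}

\begin{remark}
Statement (i) does not extend to $m=2$. The spiral $H(z)=ze^{i\log|z|}$, $|z|\le1$, extended by the identity, is bi-Lipschitz (compare \cite{FH88}), but it is not $H_g$ for any $g\in C^1$. To see this, let $w(t)\in\C$ be the difference of the $x$-components of the solutions starting at $(z,1)$ and $(0,1)$. Then $|\dot w|\le Ce^{-t}$, and $|\dot w/w|\to0$ as $t\to\infty$, uniformly in $z$. Splitting the integral at $t=2\log(1/|z|)$ gives $\int_0^\infty\dot w/w\,dt=o(\log(1/|z|))$. But this integral is a continuous logarithm of $H(z)/z$, a contradiction. We do not know an intrinsic description of the holonomies of $C^1$ systems when $m\ge2$.
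\end{remark}

\section{Optimality for arbitrary moduli}
For a general modulus we do not describe all holonomies, but we show that the bounds of Theorem \ref{moduli} are attained.

\begin{theorem}\label{sharp}
For every $k\ge1$ and every modulus $\omega$ there is a planar system \eqref{model} with $g\in C^{k,\omega}$ such that, at $u_*=0$, for every small $r$ there is $c>0$ with the following properties for all small $t$.
\begin{itemize}
\item[(i)] If $\omega$ is not Dini and $k=1$, then $\osc(\lambda^s,t)\ge ct\exp(\frac12J_\omega(t))$.
\item[(ii)] If $\omega$ is not Dini and $k\ge2$, then $\osc(D^{k-1}\lambda^s,t)\ge ctJ_\omega(t)$.
\item[(iii)] If $\omega$ is Dini, then $\osc(D^k\lambda^s,t)\ge c\,\omega^\sharp(t)$.
\end{itemize}
Consequently, all equations of class $C^{k,\omega}$ have foliations of class $C^k$ if and only if $\omega$ is Dini.
\end{theorem}

Applying (i) to a multiple of $\omega$ replaces $\frac12$ by any prescribed constant.

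\begin{proof}
Averaging $\omega(ts)$ against a smooth probability density in $s\in(1,2)$ gives a modulus between $\omega$ and $2\omega$. So we may assume that $\omega$ is smooth on $(0,\infty)$ with $|\omega^{(j)}(t)|\le C_jt^{-j}\omega(t)$. Let $\chi\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. Near the origin we put $g=-x^k\mu(x,y)$, where
$$\mu(x,y)=\begin{cases}\omega(y)\,\chi(x/y),&y>0,\\0,&y=0,\\ \omega(\max\{x,0\})\,\chi(x/|y|),&y<0,\end{cases}$$
and we cut off smoothly away from the origin.

Write $g=g_++g_-$ according to the sign of $y$. The function $g_+$ vanishes on the half-plane $y\le0$, and $g_-$ on the half-plane $x\le0$. Off its half-plane each is smooth, and
$$|D^jg_\pm|\le Cd^{k-j}\omega(d),\qquad j\le k+1,$$
where $d$ is the distance to that half-plane. Hence $g\in C^k$. For two points at distance $t$, use the bound for $j=k$ if both have $d\le2t$. Otherwise $d\ge t$ on the segment joining them, and we use the bound for $j=k+1$. This gives $g\in C^{k,\omega}$.

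Since $Dg(0)=0$, we have $\lambda^s(\zeta,\xi)=(L(\xi),\zeta)$, where $L$ depends on $\zeta$ and $L(0)=0$. Fix a small $\zeta\ne0$ and let $\xi>0$ be small. Along the fiber, $x$ is a nondecreasing function of $s=|y|$ with $s\,x'(s)=x^k\mu$ and $x(0+)=\xi$. Thus
$$I(\xi):=\int_0^{|\zeta|}\mu\,\frac{ds}s=\int_\xi^{L(\xi)}\frac{dx}{x^k},\qquad\text{and so}\qquad L(\xi)-\xi\ge\xi^kI(\xi).$$
By Theorem \ref{main}, $\xi\le x(s)\le L(\xi)\le\sqrt\xi$. So the factor $\chi$ vanishes for $s\le\xi/2$ and equals $1$ for $s\ge\sqrt\xi$. In particular $I(\xi)=O(\log\frac1\xi)$, and
\begin{equation}\label{explicit}
L(\xi)=\xi e^{I(\xi)}\quad(k=1),\qquad L(\xi)=\xi+\xi^kI(\xi)+O(\xi^{2k-1}I(\xi)^2)\quad(k\ge2).
\end{equation}
We shall use that the Taylor remainder of order $j$ of a $C^j$-function $L$ at $0$ is at most $\xi^j\osc(L^{(j)},\xi)$.

For $\zeta>0$ we have
$$\tfrac12J_\omega(\xi)-C\le\int_{\sqrt\xi}^\zeta\omega(s)\,\frac{ds}s\le I(\xi)\le\int_{\xi/2}^\zeta\omega(s)\,\frac{ds}s .$$
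With \eqref{explicit} this proves (i). If $k\ge2$, the Taylor polynomial of order $k-1$ of $L$ is $\xi$, and (ii) follows as well.

Now let $\omega$ be Dini, so that $L\in C^k$. For $\zeta>0$ we have $I(\xi)\to I_0=\int_0^\zeta\omega(s)\,ds/s$, and
$$I_0-I(\xi)\ge\int_0^{\xi/2}\omega(s)\,\frac{ds}s\ge\frac12\int_0^\xi\omega(s)\,\frac{ds}s .$$
By \eqref{explicit}, the Taylor polynomial of order $k$ is $e^{I_0}\xi$ if $k=1$, and $\xi+I_0\xi^k$ if $k\ge2$. Hence
$$\osc(D^k\lambda^s,\xi)\ge c\int_0^\xi\omega(s)\,\frac{ds}s-C\xi .$$
For $\zeta<0$ we have $L={\rm id}$ on the negative axis, so the Taylor polynomial is $\xi$. Also $I(\xi)\ge\omega(\xi)\log(|\zeta|/\sqrt\xi)$. Therefore
$$\osc(D^k\lambda^s,\xi)\ge c\,\omega(\xi)\log\tfrac1\xi .$$
Since $\xi=o(\omega(\xi)\log\frac1\xi)$, adding the last two estimates proves (iii).
\end{proof}

Reversing time gives the same examples for the unstable foliation. They also occur in genuine parabolic problems. Consider
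$$\partial_tu-\Delta u=(g(u),-u_{m+1})$$
with Neumann conditions on a bounded smooth domain in $\R^n$, in $X_0=L_p$ with $p>(n+2)/2$. Its equilibria are the constants in $\R^m\times\{0\}$, and they are normally stable. The spatially constant solutions are exactly those of \eqref{model}, so the stable foliation is no more regular than that of \eqref{model}.

\end{document}
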